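\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\RG}{\mathbf{R}\Gamma_c}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Cohomology of semi-algebraic subsets]{A short proof of Martin's theorem on the cohomology of semi-algebraic subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

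\begin{abstract}
Let $\X$ be a separated scheme of finite type over an affinoid algebra. F.~Martin proved that the $\ell$-adic cohomology with compact support of a locally closed semi-algebraic subset of $\X^{\an}$ is a finite-dimensional continuous Galois representation, with an excision sequence and a K\"unneth formula. We give a simpler proof. After a stratification of $\X$, the defining inequalities become bounds on coordinates, and the subset becomes a Boolean combination of affinoid spaces with affinoid intersections. Like Martin, we use Berkovich's theorem that an affinoid space has finite cohomology. Nagata compactification, quantifier elimination, semianalytic sets and perfect complexes are no longer needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$, complete for a possibly trivial non-Archimedean absolute value, with residue field $\tilde k$ and absolute Galois group $G$. Let $\A$ be a $k$-affinoid algebra, for instance $k$ itself, and let $\X$ be a separated $\A$-scheme of finite type. A subset $U$ of the Berkovich space $\X^{\an}$ is \emph{semi-algebraic} if, Zariski-locally, it is a Boolean combination of inequalities $|f|\le\lambda|g|$ (Definition~\ref{def}). Such a set need not be an analytic domain, as $\{|x|\le|y|\}$ in the plane shows. When it is locally closed it still has \'etale cohomology with compact support, namely that of the germ $(\X^{\an},U)$.

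Write $\ol U$ for the preimage of $U$ in $\X^{\an}\widehat\otimes_k\widehat{k^a}$. In answer to a question of F.~Loeser, Martin proved the following result \cite[Theorem 5.14]{Mar}.

\begin{theor}
Let $U\subset\X^{\an}$ be locally closed and semi-algebraic, let $d$ be the dimension\footnote{As in \cite[Proposition 5.7]{Mar}, this is the dimension of the analytic space. It equals $\dim\X$ when $\A$ is strictly affinoid, in particular when $\A=k$.} of $\X^{\an}$, and let $\ell\ne\operatorname{char}\tilde k$ be a prime.
\begin{enumerate}
\item Each $H^i_c(\ol U,\Ql)$ is a finite-dimensional continuous representation of $G$. It is zero for $i>2d$.
\item A semi-algebraic subset $V$ which is open in $U$, with complement $F=U\setminus V$, gives rise to a $G$-equivariant long exact sequence
\[
\cdots\to H^i_c(\ol V,\Ql)\to H^i_c(\ol U,\Ql)\to H^i_c(\ol F,\Ql)\to H^{i+1}_c(\ol V,\Ql)\to\cdots.
\]
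\item Let $\Y$ be a separated scheme of finite type over any $k$-affinoid algebra, and let $V\subset\Y^{\an}$ be locally closed and semi-algebraic. For every $m$, the exterior cup product is a $G$-equivariant isomorphism
\[
\bigoplus_{i+j=m}H^i_c(\ol U,\Ql)\otimes H^j_c(\ol V,\Ql)\xrightarrow{\ \sim\ }H^m_c(\ol{U\times V},\Ql).
\]
\end{enumerate}
\end{theor}

Here $U\times V$ is the subset of $\X^{\an}\times_k\Y^{\an}$ lying over both $U$ and $V$. Hrushovski and Loeser use the theorem in their study of monodromy \cite[\S5.1]{HL}; see also \cite{Nic}. These works refer to \cite{Mar}, and we know of no other proof. Related finiteness theorems for adic spaces are due to Huber \cite{Hub}.

The heart of the matter is finiteness with finite coefficients (Proposition~\ref{finite}). Martin first treats semianalytic subsets of an affinoid space, by two inductions on the defining inequalities. A third induction, together with the Gerritzen--Grauert theorem, extends the result to compact analytic spaces. He then compactifies $\X$ by Nagata's theorem, and uses quantifier elimination, through \cite{Duc}, to see that $U$ stays semi-algebraic.

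We simplify the inequalities \emph{before} leaving the category of schemes, where functions can be inverted. On a suitable Zariski-open set, each inequality $|f|\le\lambda|g|$ is either trivial or of the form $|t|\le\lambda$, where $t=f/g$ is a coordinate of a closed embedding into affine space. In a product of projective lines, the conditions $|t|\le\lambda$ and $t=\infty$ define finite unions of affinoid boxes, and an intersection of boxes is a box. Inclusion--exclusion gives finiteness over the open set, and Noetherian induction deals with the rest.

The passage to $\Ql$ is also shorter. We apply Berkovich's results on sheaves to an extension by zero, so they need not be reproved for germs. For the K\"unneth formula, a bound on torsion replaces the construction of compatible systems of perfect complexes.

Several ingredients are borrowed. The use of germs and excision follows \cite{Mar}, and an affinoid form of the coordinate $f/g$ occurs in \cite[Lemma 3.1]{Mar}. Cutting a variety according to the absolute values of coordinates is familiar from tropical geometry and motivic integration \cite{Nic}. Lemma~\ref{boolean} is a standard d\'evissage, which takes the place of \cite[Lemma 3.2]{Mar}, and Proposition~\ref{fg} is classical. We also rely on the same deep theorem as Martin, the finiteness of the cohomology of an affinoid space with constant coefficients \cite{Ber15}. We do not reprove it. No result of \cite{Mar} is used.

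\subsection*{Notations}
All analytic spaces are Hausdorff, and all Boolean combinations are finite. The letter $\Lambda$ denotes a finite abelian group of order invertible in $\tilde k$. For a locally closed subset $S$ of an analytic space $X$ and an abelian \'etale sheaf $\F$ on $X$, we write $H^q_c(S,\F)$ for the cohomology with compact support of the germ $(X,S)$ with coefficients in the restriction of $\F$ \cite[\S\S3.4, 5.1]{Ber93}. We say that $S$ \emph{has finite cohomology} if $H^q_c(S,\Lambda)$ is finite for all $q$.

\subsubsection*{Excision} (\cite[5.2.6(ii)]{Ber93})
If $F$ is closed in $X$, there is a natural long exact sequence
\begin{equation}\label{exc}
\cdots\to H^q_c(S\setminus F,\F)\to H^q_c(S,\F)\to H^q_c(S\cap F,\F)\to H^{q+1}_c(S\setminus F,\F)\to\cdots.
\end{equation}
Hence if two of the sets $S$, $S\cap F$, $S\setminus F$ have finite cohomology, so does the third. We call the passage from $S$ to the other two sets \emph{cutting along $F$}.

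\subsubsection*{Change of ambient space} (\cite[4.3.4(i)]{Ber93})
Let $Y\to X$ be a composite of closed immersions and embeddings of analytic domains, and let $S\subset Y$. Then the germs $(Y,S)$ and $(X,S)$ have equivalent categories of \'etale sheaves. So $H^q_c(S,\Lambda)$ may be computed in either space.

\subsubsection*{Affinoid spaces} (\cite[Theorem 1.1.1]{Ber15})
If $k$ is algebraically closed and $X$ is $k$-affinoid, the groups $H^q_c(X,\Lambda)=H^q(X,\Lambda)$ are finite.

\medskip
Three further results of \cite{Ber93} are stated in Section~\ref{sec:adic}, where they are used.

\section{Semi-algebraic sets}

We refer to \cite[\S2.6]{Ber93} for the analytification of $\A$-schemes.

\begin{defi}\label{def}
A subset $S\subset\X^{\an}$ is \emph{semi-algebraic} if $\X$ has a finite affine open covering $(\X_j)$ such that each $S\cap\X_j^{\an}$ is a Boolean combination of sets
\[
\{x\in\X_j^{\an} : |f(x)|\le\lambda|g(x)|\},\qquad f,g\in\mathcal O(\X_j),\quad\lambda\in\mathbb R_{>0}.
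\]
\end{defi}

\begin{rem}\label{stable}
This is the definition of \cite{Mar}. It does not depend on the covering, but we will not need that fact. By refining coverings and pulling back inequalities, one sees that semi-algebraic sets are stable under Boolean operations, restriction to subschemes, extension of the ground field, and products. In the last two cases $\A$ is replaced by the evident completed tensor product.
\end{rem}

\begin{lemma}\label{generic}
Assume that $\X$ is reduced and non-empty, and let $S\subset\X^{\an}$ be semi-algebraic. There are a non-empty affine open subscheme $\V\subset\X$, a closed immersion $(t_1,\dots,t_N)\colon\V\to\mathbb A^N_\A$ and real numbers $\lambda_1,\dots,\lambda_N>0$ such that $S\cap\V^{\an}$ is a Boolean combination of the sets $\{|t_i|\le\lambda_i\}$.
\end{lemma}

\begin{proof}
Choose an integral affine open subscheme $\V=\Spec B$ inside some $\X_j$. Over $\V$, the set $S$ is described by finitely many inequalities $|f_i|\le\lambda_i|g_i|$. Shrink $\V$ by inverting those $f_i$ and $g_i$ which are non-zero in $B$. The ring $B$ is still a domain, and each $f_i$ and $g_i$ is now zero or a unit.

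If $f_i=0$, the $i$-th inequality holds everywhere. If $f_i$ is a unit and $g_i=0$, it holds nowhere. Discard these inequalities. Each remaining one reads $|t_i|\le\lambda_i$ with $t_i=f_i/g_i\in B$. Complete the list of the $t_i$ to a finite generating set of the $\A$-algebra $B$, and put $\lambda_i=1$ for the new indices.
\end{proof}

\section{A finiteness result for coordinate inequalities}

The field $k$ is algebraically closed in this section and the next.

\begin{lemma}\label{boolean}
Let $F_1,\dots,F_r$ be closed subsets covering an analytic space $X$. Suppose that each has finite cohomology, and that the intersection of any two is again in the list. Then every locally closed Boolean combination $S$ of the $F_i$ has finite cohomology.
\end{lemma}

\begin{proof}
We first show, by induction on $|J|$, that all sets
\begin{equation}\label{diff}
F_i\setminus\bigcup_{j\in J}F_j
\end{equation}
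have finite cohomology. The case $J=\emptyset$ is the hypothesis. Put $E=\bigcup_{j\in J}F_j$. Cutting $F_i\setminus E$ along $F_m$ gives $(F_i\cap F_m)\setminus E$ and $F_i\setminus(E\cup F_m)$. The first two of these three sets have finite cohomology by induction, hence so does the third.

Now cut $S$ along $F_1$, then each piece along $F_2$, and so on. All the pieces are locally closed. Since $S$ is a Boolean combination of the $F_i$, a non-empty final piece equals $\bigcap_{i\in I}F_i\setminus\bigcup_{j\notin I}F_j$ for some $I$. Since the $F_i$ cover $X$, we have $I\ne\emptyset$, so this piece is of the form \eqref{diff}. Undoing the cuts one at a time, we find that $S$ has finite cohomology.
\end{proof}

\begin{prop}\label{boxes}
Let $\V$ be a closed subscheme of $\mathbb A^N_\A=\Spec\A[t_1,\dots,t_N]$, and let $\lambda_1,\dots,\lambda_N>0$. Every locally closed Boolean combination $S\subset\V^{\an}$ of the sets $\{|t_i|\le\lambda_i\}$ has finite cohomology.
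\end{prop}

\begin{proof}
Let $W$ be the analytification of the schematic closure of $\V$ in $(\mathbb P^1_\A)^N$. It is a closed analytic subspace of $\M(\A)\times(\mathbb P^{1,\an}_k)^N$, and $\V^{\an}$ is the open subset of $W$ where no $t_i$ equals $\infty$. Thus $S$ is locally closed in $W$, and we may compute its cohomology there.

For each $i$, consider the five subspaces
\[
\emptyset,\qquad\{\infty\},\qquad\{|t_i|\le\lambda_i\},\qquad\{|t_i|=\lambda_i\},\qquad\{|t_i|\ge\lambda_i\}
\]
of $\mathbb P^{1,\an}_k$, the last one being a closed disc centred at $\infty$. They are affinoid, they cover $\mathbb P^{1,\an}_k$, and they are stable under intersection. For each choice of $D_i$ in the $i$-th list, call
\[
W\cap\bigl(\M(\A)\times D_1\times\dots\times D_N\bigr)
\]
a \emph{box}. A box is a closed analytic subspace of an affinoid space, so it is affinoid. In particular it is compact, hence closed in $W$. Its inclusion in $W$ is a closed immersion followed by the embedding of an affinoid domain. By Berkovich's theorem, it has finite cohomology.

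The boxes form a finite covering of $W$ which is stable under intersection. Each of the subsets $\{|t_i|\le\lambda_i\}$ and $\{t_i=\infty\}$ of $W$ is a union of boxes. So $S$ is a Boolean combination of boxes, and Lemma~\ref{boolean} applies.
\end{proof}

\section{The global result}

\begin{prop}\label{finite}
Every locally closed semi-algebraic subset $S\subset\X^{\an}$ has finite cohomology.
\end{prop}

\begin{proof}
We prove by Noetherian induction that $S\cap\cZ^{\an}$ has finite cohomology for every reduced closed subscheme $\cZ\subset\X$. We may suppose $\cZ\neq\emptyset$. Apply Lemma~\ref{generic} to $\cZ$ and $S\cap\cZ^{\an}$, and let $\V\subset\cZ$ be the resulting open subscheme. Cutting $S\cap\cZ^{\an}$ along $(\cZ\setminus\V)^{\an}$ gives two pieces. The piece $S\cap(\cZ\setminus\V)^{\an}$ has finite cohomology by induction. The piece $S\cap\V^{\an}$ has finite cohomology by Proposition~\ref{boxes}, because its cohomology may be computed in $\V^{\an}$.
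\end{proof}

The case $\X=\Spec\A$ is Martin's result on semianalytic subsets of an affinoid space \cite[Proposition 3.3]{Mar}.

\section{From torsion to $\ell$-adic coefficients}\label{sec:adic}

The field $k$ is now arbitrary. A bar denotes extension of scalars to $\widehat{k^a}$, and we put $\Lambda_n=\mathbb Z/\ell^n\mathbb Z$. As in \cite{Mar}, the $\ell$-adic groups are defined by
\[
H^q_c(\ol S,\Zl)=\varprojlim_n H^q_c(\ol S,\Lambda_n),\qquad H^q_c(\ol S,\Ql)=H^q_c(\ol S,\Zl)\otimes_{\Zl}\Ql.
\]
If $S$ is locally closed and semi-algebraic, so is $\ol S$. The groups $H^q_c(\ol S,\Lambda_n)$ are then finite by Proposition~\ref{finite}. We will often use that $\varprojlim$ is exact on projective systems of finite groups.

\subsection{Galois action and dimension}
Let $S$ be locally closed in a $k$-analytic space $X$. Take the sheaf on the topological space $X$ obtained by extending the constant sheaf $\Lambda$ on $S$ by zero, and let $\Lambda_S$ be its pull-back to the \'etale site. The formation of $\Lambda_S$ commutes with inverse images.

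Let $O$ be the largest open subset of $X$ in which $S$ is closed. The sheaf $\Lambda_{\ol S}$ is constant on $\ol S$, and zero on $\ol O\setminus\ol S$ and on $\ol X\setminus\ol O$. Two applications of \eqref{exc} therefore give isomorphisms
\begin{equation}\label{zero}
H^q_c(\ol S,\Lambda)\xleftarrow{\ \sim\ }H^q_c(\ol O,\Lambda_{\ol S})\xrightarrow{\ \sim\ }H^q_c(\ol X,\Lambda_{\ol S}).
\end{equation}
They are $G$-equivariant and functorial in $\Lambda$.

For a torsion abelian sheaf $\F$ on $X$, the $G$-module $H^q_c(\ol X,\ol\F)$ is the inductive limit of the groups $H^q_c(X_{k'},\F_{k'})$ over the finite separable extensions $k'/k$ \cite[5.3.5]{Ber93}. It vanishes for $q>2\dim X$ \cite[5.3.8]{Ber93}. Taking $\F=\Lambda_S$ gives:

\begin{prop}\label{discrete}
The $G$-module $H^q_c(\ol S,\Lambda)$ is discrete, and it is zero for $q>2\dim X$.\qed
\end{prop}

\subsection{Finite generation}

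\begin{prop}\label{fg}
Let $S\subset\X^{\an}$ be locally closed and semi-algebraic, and put $H^q=H^q_c(\ol S,\Zl)$. For each $n\ge1$ there is an exact sequence
\begin{equation}\label{uct}
0\to H^q/\ell^nH^q\to H^q_c(\ol S,\Lambda_n)\to H^{q+1}[\ell^n]\to0,
\end{equation}
where $[\ell^n]$ denotes the $\ell^n$-torsion. The $\Zl$-module $H^q$ is finitely generated, and $G$ acts on it continuously.
\end{prop}

\begin{proof}
The sequences $0\to\Lambda_m\xrightarrow{\ell^n}\Lambda_{m+n}\to\Lambda_n\to0$ form a projective system in $m$. The limit of their cohomology sequences is an exact sequence
\[
H^q\xrightarrow{\ \ell^n\ }H^q\to H^q_c(\ol S,\Lambda_n)\to H^{q+1}\xrightarrow{\ \ell^n\ }H^{q+1},
\]
which gives \eqref{uct}. It follows that the profinite topology of $H^q$ is its $\ell$-adic topology, and that $H^q/\ell H^q$ is finite.

Choose a linear map $\Zl^r\to H^q$ which is surjective modulo $\ell$. It is surjective modulo every $\ell^n$, so its image is dense. The image is also compact, so the map is surjective. Finally, each $H^q/\ell^nH^q$ is a discrete $G$-module by \eqref{uct} and Proposition~\ref{discrete}, so the action on $H^q$ is continuous.
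\end{proof}

\subsection{The K\"unneth formula}
We use Berkovich's formula \cite[7.7.3]{Ber93} in the following form. Let $X$ and $Y$ be finite-dimensional analytic spaces over $\widehat{k^a}$, and let $\F$ and $\mathcal G$ be flat sheaves of $\Lambda_n$-modules on them. Then the K\"unneth morphism
\begin{equation}\label{kun}
\RG(X,\F)\otimes^{\mathbf L}_{\Lambda_n}\RG(Y,\mathcal G)\to\RG(X\times Y,\F\boxtimes\mathcal G)
\end{equation}
is an isomorphism. On cohomology classes it induces the exterior cup product $a\times b=\mathrm{pr}_1^*a\cup\mathrm{pr}_2^*b$.

Let $U$ and $V$ be as in part (3) of the theorem. The sheaves $(\Lambda_n)_{\ol U}$ and $(\Lambda_n)_{\ol V}$ are flat, with exterior product $(\Lambda_n)_{\ol{U\times V}}$. Cup products commute with reduction of coefficients and with the action of $G$. Using \eqref{zero} and passing to the limit, we thus obtain a $G$-equivariant graded map
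\[
\kappa\colon H^*_c(\ol U,\Ql)\otimes H^*_c(\ol V,\Ql)\to H^*_c(\ol{U\times V},\Ql).
\]

\begin{prop}\label{kunneth}
The map $\kappa$ is an isomorphism.
\end{prop}

\begin{proof}
Put $C_n=\RG(\ol{\X^{\an}},(\Lambda_n)_{\ol U})$ and $C'_n=\RG(\ol{\Y^{\an}},(\Lambda_n)_{\ol V})$. By Propositions \ref{discrete} and~\ref{fg}, the graded module $H^*_c(\ol U,\Zl)$ is the direct sum of a finite group $T$ and a free module with a homogeneous basis $a_1,\dots,a_r$. Let $p_i$ be the degree of $a_i$, and put $e=|T|^2$. The images of the $a_i$ in $H^*(C_n)$ define the first arrow of a distinguished triangle
\[
\bigoplus_{i=1}^r\Lambda_n[-p_i]\to C_n\to Q_n\xrightarrow{+1}
\]
in the derived category of $\Lambda_n$-modules. By \eqref{uct}, this arrow is injective on cohomology, with cokernel of order $|T/\ell^nT|\cdot|T[\ell^n]|$. Hence the order of $H^*(Q_n)$ divides $e$.

The truncation triangles express $Q_n$ as a finite successive extension of the objects $H^q(Q_n)[-q]$. Each of these is killed by the integer $|H^q(Q_n)|$, and so is its derived tensor product with $C'_n$. Therefore $H^*(Q_n\otimes^{\mathbf L}C'_n)$ is killed by $\prod_q|H^q(Q_n)|$, hence by $e$.

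Now tensor the triangle with $C'_n$ and apply \eqref{kun}. The resulting long exact sequence shows that $e$ kills the kernel and the cokernel of
\[
\kappa_n\colon\bigoplus_{i=1}^rH^{m-p_i}_c(\ol V,\Lambda_n)\to H^m_c(\ol{U\times V},\Lambda_n),\qquad(b_i)\mapsto\sum_ia_i\times b_i.
\]
These maps are compatible as $n$ varies. Their sources and targets are finite, since $V$ and $U\times V$ are locally closed and semi-algebraic. As $e$ does not depend on $n$, it also kills the kernel and the cokernel of $\varprojlim\kappa_n$. So $(\varprojlim\kappa_n)\otimes\Ql$ is bijective. This map is the degree $m$ part of $\kappa$, written in the basis $(a_i)$ of $H^*_c(\ol U,\Ql)$.
\end{proof}

\subsection{Proof of the main theorem}
Part (1) follows from Propositions \ref{discrete} and~\ref{fg}. For (2), the sets $U$, $V$ and $F$ are locally closed and semi-algebraic. Their excision sequences \eqref{exc} over $\widehat{k^a}$, with coefficients in $\Lambda_n$, form a projective system of $G$-equivariant exact sequences of finite groups. Exactness is preserved on taking the limit and tensoring with $\Ql$. Part (3) is Proposition~\ref{kunneth}.\qed

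\end{document}
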